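\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition} \newtheorem{definition}[theorem]{Definition}}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\veps}{\varepsilon}
\newcommand{\PP}{{\mathcal{P}}}
\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\Ot}{\tilde{O}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Convergence of Stateless Dynamics in Positive Linear Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Whether agents with no memory and no common clock can jointly solve an
optimization problem is a basic question in distributed computing. In a
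stateless algorithm for a linear program, each variable belongs to an agent
that reacts only to the current loads of its own constraints. Awerbuch and
Khandekar gave such algorithms for pure packing and pure covering programs,
which reach accuracy $\veps$ in $\Ot(\veps^{-5})$ rounds. This paper treats
programs with both kinds of constraints, for which no stateless algorithm with
polylogarithmic convergence appears to be known. We prove that a form of
t\^{a}tonnement, in which variables rise quickly and fall slowly, solves them
from any initial state. It takes $\Ot(\veps^{-3})$ rounds if the agents have
comparable speeds, and $\Ot(\veps^{-4})$ rounds under any schedule. On pure
programs, with comparable speeds, it takes $\Ot(\veps^{-2})$ rounds. The last
exponent is optimal among multiplicative rules that do not overreact.
\end{abstract}

\section{Introduction}

\paragraph{Motivation.}
Many allocation problems in networks are linear programs whose variables belong
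to different parties. A sender chooses a rate, or a client splits its work among
servers, and each party sees only the load on the resources that it uses. The
fast distributed algorithms for such programs typically start at a prescribed
point and keep phase counters or running sums. Their guarantees are lost when an
agent is reset, falls behind, or joins late.

Awerbuch and Khandekar~\cite{AK09} proposed a remedy. They call an algorithm
{\em stateless} if each decision depends only on what the agent currently
observes. A stateless algorithm that converges from every point recovers by
itself from any fault and from any change in the program. They constructed such
algorithms, with polylogarithmic convergence time, for programs in which all the
constraints are capacities or all of them are requirements. Yet a problem as
simple as assigning jobs to machines has both. As far as we know, it has remained
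open whether these {\em mixed} programs can be solved statelessly in a
polylogarithmic number of rounds. The same goes for the question of whether the
later speedups for pure programs can be had without a common clock. We answer
the first question affirmatively, and for the second we reach
$\Ot(\veps^{-2})$ rounds.

\paragraph{Our results.}
We regard each variable $x_j$ as the price of a good. From the loads of its
constraints, agent $j$ computes a supply $s_j$ and a demand $d_j$, and updates
\begin{equation}\label{eq: rule}
x_j \leftarrow x_j\cdot\exp\left(\frac{1}{k}\cdot g\left(\ln\frac{d_j}{s_j}\right)\right),
\end{equation}
keeping $x_j$ within a fixed interval. Here $k = \Ot(1/\veps)$. The function $g$
vanishes near $0$, grows linearly up to a constant on the positive side, and is
cut off at a very small value on the negative side.

A round is a period in which every agent acts at least once. Let $L$ be the
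logarithm of a known bound on the size of the program, its coefficients, and
$1/\veps$. The notation $\Ot$ hides powers of $L$. We prove that from every
initial state the process reaches an $\veps$-approximate solution, and remains
$\veps$-approximate forever, within
\begin{itemize}
\item $O(L^4/\veps^3)$ rounds for mixed programs, if each agent acts a bounded
number of times per round;
\item $O(L^4/\veps^4)$ rounds for mixed programs, under an arbitrary schedule;
\item $O(L^4/\veps^2)$ rounds for pure programs, if each agent acts a bounded
number of times per round.
\end{itemize}
The program may have a linear objective. If it has none, then $L$ does not depend
on the coefficients. We also prove an $\Omega(1/\veps^2)$ lower bound for a
natural class of rules that contains~\eqref{eq: rule}. The formal statements are
Theorems~\ref{thm: mixed}, \ref{thm: pure}, and~\ref{thm: lower}.

\paragraph{Positive linear programs.}
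A positive linear program has non-negative variables and non-negative
coefficients. Its constraints are {\em packing} constraints $A_i x\le 1$ and
{\em covering} constraints $A_i x\ge 1$. Luby and Nisan~\cite{LN93} solved pure
programs in $\Ot(\veps^{-4})$ parallel iterations. This was lowered to
$\Ot(\veps^{-3})$ in~\cite{AO15}, to $\Ot(\veps^{-2})$
in~\cite{WMMR15,MRWZ16,DO17}, and very recently to $\Ot(\veps^{-1})$ by
Diakonikolas and Kornowski~\cite{DK26}.

For mixed programs, Young~\cite{You01} obtained $\Ot(\veps^{-4})$ iterations,
and Mahoney et al.~\cite{MRWZ16} obtained $\Ot(\veps^{-3})$. The latter is the
best width-independent bound that we know of in the literature. Both algorithms
start near $0$, only increase the variables, and normalize by sums over all the
constraints. Message-passing algorithms built on them were recently given
in~\cite{BGW26,VWBMS26}.

\paragraph{Stateless algorithms.}
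The model in which each agent knows one column of the program goes back to
Papadimitriou and Yannakakis~\cite{PY93}, and Bartal et al.~\cite{BBR04} gave
fast algorithms for it. Memoryless reactions to congestion prices are classical
in flow control~\cite{KMT98}, where the guarantees are usually asymptotic. The
stateless algorithms of~\cite{AK09} for pure programs take $\Ot(\veps^{-5})$
rounds. Mara\v{s}evi\'{c} et al.~\cite{MSZ16} extended that approach to fairness
objectives under packing constraints. Allen-Zhu and Orecchia~\cite{AO15} call
their $\Ot(\veps^{-3})$ algorithm for pure programs {\em semi-stateless}: it can
be made self-stabilizing, but its analysis needs a global clock. We know of no
stateless version of the faster algorithms for pure programs, or of any of the
algorithms for mixed programs. General methods make a local algorithm
self-stabilizing by storing and checking its history~\cite{AV91}, which a
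stateless agent cannot do.

\paragraph{Discussion and comparison.}
The plan of our proof comes from the analysis of t\^{a}tonnement in Fisher
markets by Avigdor-Elgrabli, Rabani, and Yadgar~\cite{ARY14}. They combine two
facts about a multiplicative price update with a fixed step. First, a convex
potential never increases. Second, the logarithms of the prices telescope, as in
the multiplicative weights method~\cite{AHK12}, so the excess demand is small on
average over time. The first fact converts the second into a guarantee for the
current prices, and they repeat the argument at finer and finer scales. We do
the same with a potential that penalizes violated constraints.

In a market the supply is constant. Here both supply and demand move, by large
factors, and telescoping controls only their ratio. A variable could be in excess
demand whenever its demand is large, and in excess supply at the other times, so
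that it never grows. Slow decreases rule this out. They bound the average of the
{\em positive part} of $\ln(d_j/s_j)$, so nothing needs to cancel. It then
suffices to bound the peak demands over a long period up to a constant factor,
whereas tracking the demands would require precision $\veps$. Slow decreases also
mean that $d_j/s_j$ can rise only slowly, and this replaces the clock.

Several other ingredients are borrowed. Comparing the packing and covering
derivatives of a variable is due to~\cite{You01}, and steps proportional to their
imbalance appear in~\cite{MRWZ16}. The dead zone around $0$ comes
from~\cite{AK09}. So does the dichotomy that either the potential moves or the
weights of the constraints hardly do, which we follow most closely for arbitrary
schedules. The bound on a single step uses the standard separable majorization
by Jensen's inequality~\cite{DeP95}.

Our guarantees survive adversarial relative errors of order $\veps^2/L$ in all
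the readings, so the rule does not hide memory in low-order digits. They have
three limitations. The readings must be current up to this error, as we do not
analyze long delays. Constraints may be violated while the process converges,
whereas the algorithms of~\cite{AK09} preserve feasibility. Finally, our lower
bound applies only to a class of rules, and for mixed programs it leaves a gap
between the exponents $2$ and $3$.

\section{Positive Linear Programs}\label{sec: model}

Let $A$ be a non-negative $m\times n$ matrix with no zero row. Its rows $A_i$
are partitioned into a set $\PP$ of packing rows and a set $\CC$ of covering
rows. Let $c\in\RR^n$ satisfy $c\ge 0$ or $c\le 0$. We consider the program
$$
\min\left\{c\cdot x:\ A_i x\le 1\ \ \forall i\in\PP,\quad
A_i x\ge 1\ \ \forall i\in\CC,\quad x\ge 0\right\}.
$$
Every variable is assumed to have a non-zero coefficient in $A$ or in $c$. The
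program is {\em pure packing} if $\CC=\emptyset$ and $c\le 0$, and {\em pure
covering} if $\PP=\emptyset$ and $c\ge 0$. We write $t_+=\max\{t,0\}$,
$c_j^+=(c_j)_+$, $c_j^-=(-c_j)_+$, and $|c|=c^++c^-$. The {\em violation} of row
$i$ is
$$
v_i(x) = A_i x\quad (i\in\PP),\qquad\qquad v_i(x) = 1/(A_i x)\quad (i\in\CC).
$$

The agents share an accuracy $\veps\in(0,1]$, a number $Q\ge 1$, and a bound
$\Lambda\ge\max\{100,m,n,1/\veps\}$ on all the $|c_j|$ and all the entries of the
packing rows. We put $L=\ln\Lambda$. Except in Corollary~\ref{cor: infeasible},
we assume that there is a feasible point in $[0,\Lambda]^n$.

\begin{definition}\label{def: approx}
A point $x$ is an {\em $\veps$-approximate solution} iff
\begin{itemize}
\item[P1.] For every row $i$, $v_i(x)\le e^{\veps}$.
\item[P2.] For every feasible $u\in[0,\Lambda]^n$,
$c\cdot x\le c\cdot u+\veps\,(|c|\cdot u+\Lambda^{-2})$.
\end{itemize}
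\end{definition}

If all the non-zero coefficients lie in $[1/\Lambda,\Lambda]$ in absolute value
and the program has an optimum, then it has one in $[0,\Lambda]^n$. Indeed, a
variable in a packing row cannot exceed $\Lambda$, and any other variable can be
truncated at $\Lambda$. If such a program is pure, then a non-zero optimal value
is at least $\Lambda^{-2}$ in absolute value, so P2 gives a relative error of at
most $2\veps$.

If $c=0$, each agent can choose its unit so that its largest packing coefficient
is $1$. (An agent with no packing row makes its smallest positive covering
coefficient $1$.) A feasible program then has a feasible point in $[0,1]^n$, and
$\Lambda=\max\{100,m,n,1/\veps\}$ works for any coefficients.

\begin{definition}\label{def: schedule}
In each {\em step}, an adversary activates a set of agents. An active agent $j$
knows $\veps,Q,\Lambda$, $c_j$, and column $j$ of $A$ with the types of its rows.
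It reads $x_j$ and the loads $A_i x$ of the rows with $A_{ij}>0$, and replaces
$x_j$ by a function of these data. The steps are grouped into consecutive
{\em rounds}, in each of which every agent is active at least once. The schedule
is {\em $Q$-bounded} iff no agent is active more than $Q$ times in a round.
\end{definition}

The agents do not know where the rounds begin. The synchronous schedule, which
activates everyone at every step, is $1$-bounded.

\section{The T\^{a}tonnement Process}\label{sec: process}

We use the following parameters, with no attempt to optimize the constants:
$$
k=\frac{20L}{\veps},\qquad \mu=\Lambda^{-10},\qquad \theta=\frac{\veps}{2000},
\qquad \kappa=\frac{\theta}{25QL^2}=\frac{1}{2500\,QkL}.
$$
As $L>4.6$, we have $92\le k\le\Lambda^2$, $\kappa\le\theta/(102L)$, and
$Q\kappa\le\theta/500$. The {\em weight} of row $i$ is $y_i(x)=\mu\,v_i(x)^k$, and
the total weight is $Y(x)=\sum_i y_i(x)$. The potential is
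$$
\phi(x)=c\cdot x+\frac{1}{k}\,Y(x).
$$
Its derivatives are $\partial\phi/\partial x_j=s_j-d_j$, where the {\em supply}
and the {\em demand} of agent $j$ are
$$
s_j(x)=c_j^++\mu\sum_{i\in\PP}A_{ij}v_i^{k-1},\qquad
d_j(x)=c_j^-+\mu\sum_{i\in\CC}A_{ij}v_i^{k+1}.
$$
In both sums the $i$th term, including the factor $\mu$, equals
$y_iA_{ij}/(A_ix)$. We put $z_j=\ln(d_j/s_j)\in[-\infty,\infty]$. We omit the
argument $x$ when it is clear.

The process is as follows. If $x_j\notin[\Lambda^{-7},\Lambda]$, an active agent
$j$ moves to the nearest endpoint of this interval. Otherwise it computes a value
$\tilde z_j\in[z_j-\theta,z_j+\theta]$, multiplies $x_j$ by $e^{g(\tilde z_j)/k}$,
and truncates the result to the interval. Here
$$
g(z)=\left\{\begin{array}{ll}
\frac 1 8\min\{z-2\theta,\,1\} & \hbox{if } z\ge 2\theta,\\[2pt]
0 & \hbox{if } |z|\le 2\theta,\\[2pt]
-\min\{-z-2\theta,\,\kappa\} & \hbox{if } z\le -2\theta.
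\end{array}\right.
$$
The error in $\tilde z_j$ may be adversarial. It suffices to read each load within
a factor $e^{\pm\theta/(2k)}$. After one round the state lies in the box
$$
B=[\Lambda^{-7},\Lambda]^n,
$$
and it never leaves. From now on all states are in $B$.

\begin{claim}\label{cl: moves}
Suppose that an active agent $j$ replaces $x_j$ by $x_je^{\delta_j}$.
\begin{itemize}
\item[(i)] If $\delta_j\ne 0$, then $|z_j|\ge\theta$, $\delta_j$ has the sign of
$z_j$, and $k|\delta_j|\le\frac 1 4\min\{|z_j|,1\}$. In every case
$\delta_j\ge-\kappa/k$.
\item[(ii)] If $z_j\le-4\theta$ and $x_j\ge 2\Lambda^{-7}$, then $\delta_j=-\kappa/k$.
\item[(iii)] If $z_j\ge 3\theta$, then either the new value is $\Lambda$ or
$k\delta_j\ge\frac 1 8\min\{z_j-3\theta,1\}$.
\end{itemize}
\end{claim}

\begin{proof}
All three parts follow from the definition of $g$, using
$|\tilde z_j-z_j|\le\theta$ and $\kappa\le\theta/4$. Truncation can only shorten a
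move.
\end{proof}

The next lemma shows that the potential is monotone, and that its decrease pays
for any change in the weights. The proof is deferred to the appendix. For a
quantity that varies over a sequence of steps, $\osc$ denotes its maximum minus
its minimum.

\begin{lemma}\label{lm: descent}
If a step leads from $x$ to $x'$, where $x'_j=x_je^{\delta_j}$, then
$$
\phi(x)-\phi(x')\ge\frac 1 2\sum_j x_j\,|s_j-d_j|\,|\delta_j|.
$$
If $\phi$ decreases by $\Delta$ over a sequence of consecutive steps, then over
these steps $\sum_i\osc y_i\le 6k\Delta/\theta$.
\end{lemma}

\begin{claim}\label{cl: slow rise}
In a $Q$-bounded schedule, if a state $x'$ occurs after a state $x$ within a span
of $H$ rounds, then $z_j(x')\le z_j(x)+2HQ\kappa$ for every $j$.
\end{claim}

\begin{proof}
Put $\sigma=HQ\kappa$. By Claim~\ref{cl: moves}, $x'\ge e^{-\sigma/k}x$. Hence
$s_j(x')\ge e^{-\sigma(k-1)/k}s_j(x)$ and $d_j(x')\le e^{\sigma(k+1)/k}d_j(x)$.
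\end{proof}

For the analysis, fix a feasible point $u\in[0,\Lambda]^n$ and put
$$
K=|c|\cdot u+\Lambda^{-2},\qquad D(x)=\phi(x)-c\cdot u.
$$
Our bounds on the number of rounds will not depend on $u$. Observe that
$\veps K\ge\Lambda^{-3}$, and that $|c\cdot(x-u)|\le\Lambda^3$ for every $x\in B$.

\begin{proposition}\label{pr: potential}
Every $x\in B$ has $D(x)\le\Lambda^{9k}$. If $D(x)\le\veps K$, then $x$ satisfies
P1, and it satisfies P2 for the point $u$.
\end{proposition}

\begin{proof}
A packing row has $v_i\le\Lambda^3$. A covering row has
$A_ix\ge\Lambda^{-8}A_iu\ge\Lambda^{-8}$. So
$D(x)\le\Lambda^3+\Lambda^{8k}\le\Lambda^{9k}$. Now let $D(x)\le\veps K$. Then P2
holds because $Y\ge 0$. Also,
$Y\le k(\veps K+\Lambda^3)\le 3k\Lambda^3\le\Lambda^6$. Thus
$v_i^k\le\Lambda^{16}$, so $v_i\le e^{16L/k}\le e^{\veps}$.
\end{proof}

\section{Preliminary Results}\label{sec: preliminary}

We begin with the multiplicative weights bound, in a form that counts only
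positive excess demand. Put $\rho_j(x)=\min\{z_j,1\}$ if $x_j<\Lambda$ and
$z_j\ge 8\theta$, and put $\rho_j(x)=0$ otherwise. The proof is in the appendix.

\begin{lemma}\label{lm: mwu}
Let $x^1,\dots,x^W$ be the states at the ends of $W$ consecutive rounds of a
$Q$-bounded schedule that start in $B$. Then, for every $j$,
$$
\frac 1 W\sum_{q=1}^W\rho_j(x^q)\le\frac{128\,kL}{W}+16\,Q\kappa.
$$
\end{lemma}

Next we show that a large potential forces a large imbalance between supply and
demand. The sum $\sum_ju_jd_j$ can be much larger than the total weight, so we
work with the truncated demand
$$
w_j(x)=c_j^-+\sum_{i\in\CC}y_i\min\{v_i,2\}\,\frac{A_{ij}}{A_iu}.
$$
Since $A_iu\ge 1$ for $i\in\CC$, we have $w_j\le d_j$. Also,
\begin{equation}\label{eq: total w}
\sum_ju_jw_j=c^-\cdot u+\sum_{i\in\CC}y_i\min\{v_i,2\}.
\end{equation}
Define the {\em excess demand} and the {\em excess supply} of a state by
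$$
X(x)=\sum_{j:\ x_j<u_j}u_j\,(w_j-s_j)_+,\qquad\qquad S(x)=\sum_jx_j\,(s_j-d_j)_+.
$$

\begin{lemma}\label{lm: gap}
For every $x\in B$ and every $\gamma\in[\veps/4,1]$,
$$
X(x)+S(x)\ge D(x)+\frac{\gamma}{2}\,Y(x)-m\mu e^{\gamma k}.
$$
\end{lemma}

\begin{proof}
Let $G=\sum_j\left(u_j(w_j-s_j)+x_j(s_j-d_j)\right)$. If $x_j<u_j$, the $j$th term
is at most $u_j(w_j-s_j)_++x_j(s_j-d_j)_+$. If $x_j\ge u_j$, then $w_j\le d_j$
shows that it is at most $(x_j-u_j)(s_j-d_j)\le x_j(s_j-d_j)_+$. Hence $G\le X+S$.

For a lower bound on $G$, we use~\eqref{eq: total w} together with
$$
\sum_ju_js_j\le c^+\cdot u+\sum_{i\in\PP}\frac{y_i}{v_i},\qquad
\sum_jx_j(s_j-d_j)=c\cdot x+\sum_{i\in\PP}y_i-\sum_{i\in\CC}y_i.
$$
As $\min\{v,2\}-1\ge 1-1/v$ for every $v>0$, we obtain
$$
G\ge c\cdot(x-u)+\sum_iy_i\left(1-\frac{1}{v_i}\right)
=D+\sum_iy_i\left(1-\frac{1}{v_i}-\frac 1 k\right).
$$
If $v_i\ge e^{\gamma}$, the last parenthesis is at least
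$0.63\gamma-\gamma/23\ge\gamma/2$. If $v_i<e^{\gamma}$, then
$1-1/k\ge\gamma/2$ shows that the $i$th term is at least
$\gamma y_i/2-\mu v_i^{k-1}\ge\gamma y_i/2-\mu e^{\gamma k}$.
\end{proof}

Excess supply makes the potential drop, whatever the schedule.

\begin{lemma}\label{lm: supply}
If a round starts at $x\in B$ and decreases $\phi$ by $\Delta'$, then
$$
S(x)\le 4\theta\sum_jx_js_j(x)+2\Lambda^{-5}\,(2+Y(x))+\frac{3k\Delta'}{\kappa}.
$$
\end{lemma}

\begin{proof}
Quantities with no argument refer to $x$. Let $x^{(j)}$ be the state that agent
$j$ sees when it is first active in the round, so $x^{(j)}_j=x_j$. Let
$s'_j,d'_j,z'_j$ refer to $x^{(j)}$, and put $e_j=(s_j-s'_j)_++(d'_j-d_j)_+$. We
split the agents into three groups.

The agents with $x_j<2\Lambda^{-7}$ contribute to $S$ at most
$$
2\Lambda^{-7}\sum_js_j\le 2\Lambda^{-7}\cdot n\Lambda
\left(1+\mu\sum_{i\in\PP}v_i^{k-1}\right)\le 2\Lambda^{-5}(2+Y),
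$$
because $v^{k-1}\le 1+v^k$. Among the other agents, those with $z'_j>-4\theta$
have $d'_j\ge e^{-4\theta}s'_j$, and so $(s_j-d_j)_+\le 4\theta s_j+e_j$. Those
with $z'_j\le-4\theta$ have $(s_j-d_j)_+\le(s'_j-d'_j)+e_j$. They move by
$\delta_j=-\kappa/k$, so by Lemma~\ref{lm: descent} the sum of $x_j(s'_j-d'_j)$
over them is at most $2k\Delta'/\kappa$.

It remains to show that $\sum_jx_je_j\le k\Delta'/\kappa$. We bound the
contribution of each row separately. Let $\underline v_i$ and $\bar v_i$ be the
least and greatest violations of row $i$ during the round. A packing row
contributes at most
$$
\mu\sum_jA_{ij}x_j\left(v_i^{k-1}-\underline v_i^{k-1}\right)
=\mu\left(v_i^k-v_i\underline v_i^{k-1}\right)\le\osc y_i.
$$
A covering row with $\bar v_i\le 2v_i$ contributes at most
$$
\frac{\mu}{v_i}\left(\bar v_i^{k+1}-v_i^{k+1}\right)
\le\frac{k+1}{k}\cdot\frac{\bar v_i}{v_i}\cdot\mu\left(\bar v_i^k-v_i^k\right)
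\le 3\osc y_i.
$$
A covering row with $\bar v_i>2v_i$ has $\mu\bar v_i^k\le 2\osc y_i$, and it
contributes at most $\mu\bar v_i^k\sum_jA_{ij}x_j/(A_ix^{(j)})$. Number the agents
from the latest first activation to the earliest, and let
$\tau_j=\sum_{l\le j}A_{il}x_l$. In the state $x^{(j)}$, agents $1,\dots,j$ have
not moved yet. Since both $x$ and $x^{(j)}$ lie in $B$, we get
$A_ix^{(j)}\ge\max\{\tau_j,\Lambda^{-8}\tau_n\}$. Therefore
$$
\sum_j\frac{A_{ij}x_j}{A_ix^{(j)}}
\le\int_0^{\tau_n}\frac{d\tau}{\max\{\tau,\Lambda^{-8}\tau_n\}}=1+8L.
$$
So every row contributes at most $17L\osc y_i$. By Lemma~\ref{lm: descent},
$\sum_jx_je_j\le 102Lk\Delta'/\theta\le k\Delta'/\kappa$.
\end{proof}

We now divide time into periods whose lengths match the distance from a solution.

\begin{definition}\label{def: window}
Suppose that a round starts at a state $x^0\in B$ with $D_0=D(x^0)>\veps K$. Put
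$$
\gamma=\min\left\{1,\frac{\ln(\Lambda^8D_0)}{k}\right\},\qquad
W=\left\lceil\frac{16000\,kL}{\gamma}\right\rceil,\qquad
M_*=\left\{\begin{array}{ll}D_0/\veps & \hbox{if }D_0\le\Lambda^4,\\
kD_0/4 & \hbox{if }D_0>\Lambda^4,\end{array}\right.
$$
and $M(x)=Y(x)+D_0/\veps$. The {\em window} at $x^0$ consists of the next $2W+1$
rounds. We denote by $x^q$ the state at the end of its $q$th round, and by
$\Delta$ the decrease of $\phi$ over the window. We denote by
$\bar X,\bar S,\bar M$ the averages of $X(x^q),S(x^q),M(x^q)$ over
$q=W+1,\dots,2W$. For $\eta\in(0,1]$, the window is {\em $\eta$-quiet} iff
$\Delta<\eta M_*/k$.
\end{definition}

Since $D_0>\Lambda^{-3}$, we have $\gamma\ge 5L/k=\veps/4$. In particular,
$\theta\le\gamma/500$.

\begin{claim}\label{cl: quiet}
Every state $x$ in an $\eta$-quiet window satisfies
$$
M\ge\max\{M_*,\,Y+K\},\qquad \sum_jx_js_j\le 2M,\qquad \sum_ju_jw_j\le 2M,\qquad
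X+S\ge\frac{\gamma M}{3}.
$$
\end{claim}

\begin{proof}
As $M_*/k\le D_0/4$, we have $D_0/2\le D(x)\le D_0$. The bound $M\ge Y+K$ holds
because $D_0>\veps K$. With~\eqref{eq: total w} it gives the third inequality. For
the second, $\sum_jx_js_j\le c^+\cdot x+Y$. Here either $c^+=0$, or $c\ge 0$ and
$c\cdot x\le c\cdot u+D_0\le 2D_0/\veps$.

By the choice of $\gamma$, $m\mu e^{\gamma k}\le D_0/\Lambda$. So
Lemma~\ref{lm: gap} gives
$$
X+S\ge 0.49\,D_0+\gamma Y/2.
$$
If $D_0\le\Lambda^4$, then $M\ge M_*$ by definition. Moreover
$\gamma\le 12L/k=0.6\veps$, so $\gamma M/3\le\gamma Y/3+0.2D_0$. If
$D_0>\Lambda^4$, then $Y\ge k(D_0/2-\Lambda^3)\ge kD_0/4=M_*$. Moreover
$D_0/\veps\le kD_0/92\le Y/23$, so $\gamma M/3\le\gamma Y/2$.
\end{proof}

The following lemma reduces convergence to a bound on the average excess demand.

\begin{lemma}\label{lm: main}
Let $0<\eta\le 1/(3Q)$. Suppose that every $\eta$-quiet window satisfies
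\begin{equation}\label{eq: condition}
\bar X\le\gamma\bar M/10.
\end{equation}
Then $D(x)\le\veps K$ at all times after the first $O(L^4/(\eta\veps^2))$ rounds.
\end{lemma}

\begin{proof}
We first show that there is no $\eta$-quiet window. In such a window,
$M\ge Y+\Lambda^{-2}$ implies $2\Lambda^{-5}(2+Y)\le 4\Lambda^{-3}M\le\theta M$.
Apply Lemma~\ref{lm: supply} to the rounds that start at $x^{W+1},\dots,x^{2W}$.
With Claim~\ref{cl: quiet} and~\eqref{eq: condition}, this yields
$$
\frac{\gamma\bar M}{3}\le\bar X+\bar S
\le\frac{\gamma\bar M}{10}+9\theta\bar M+\frac{3k\Delta}{\kappa W}.
$$
Since $\theta\le\gamma/500$ and $\bar M\ge M_*$, we conclude that
$$
\Delta\ge\frac{\kappa W\gamma M_*}{15k}
\ge\frac{16000}{15\cdot 2500}\cdot\frac{M_*}{Qk}>\frac{\eta M_*}{k},
$$
which is a contradiction.

Now place windows one after the other, beginning after the first round and
continuing while $D>\veps K$. Each of them has $\Delta\ge\eta M_*/k$.

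A window with $D_0>\Lambda^4$ multiplies $D$ by at most $1-\eta/4$. For these
windows put $\lambda=\ln(\Lambda^8D_0)/k$. By Proposition~\ref{pr: potential},
$\lambda\in(0.6\veps,10L]$. Successive values of $\lambda$ differ by at least
$\eta/(4k)$, and a window lasts $O(kL/\min\{1,\lambda\})$ rounds. Their total
length is therefore
$$
O\left(\frac{k^2L}{\eta}\int_{\veps/2}^{10L}\frac{d\lambda}{\min\{1,\lambda\}}\right)
=O\left(\frac{k^2L^2}{\eta}\right).
$$
A window with $D_0\le\Lambda^4$ multiplies $D$ by at most $1-\eta/(20L)$. As
$D_0>\Lambda^{-3}$, there are $O(L^2/\eta)$ such windows, and each lasts
$O(kL/\veps)$ rounds. Both totals are $O(L^4/(\eta\veps^2))$. Once
$D\le\veps K$, this persists by Lemma~\ref{lm: descent}.
\end{proof}

\section{Mixed Packing and Covering}\label{sec: mixed}

We verify Condition~\eqref{eq: condition}, first for bounded schedules. Given a
window, let the {\em peak demand} $\hat w_j$ be the maximum of $w_j(x^q)$ over
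those $q\in\{W+1,\dots,2W\}$ with $\rho_j(x^q)>0$. If there is no such $q$, let
$\hat w_j=0$.

\begin{claim}\label{cl: peaks}
In a $Q$-bounded schedule, an $\eta$-quiet window with
$\sum_ju_j\hat w_j\le 8\bar M$ satisfies~\eqref{eq: condition}.
\end{claim}

\begin{proof}
Since $w_j\le d_j$, we have
$(w_j-s_j)_+\le w_j(1-e^{-z_j})_+\le w_j\min\{(z_j)_+,1\}$. If $x_j<u_j$, then
$x_j<\Lambda$, so the last minimum is at most $8\theta+\rho_j$. By
Claim~\ref{cl: quiet}, for $q=W+1,\dots,2W$,
$$
X(x^q)\le 16\theta M(x^q)+\sum_ju_j\hat w_j\,\rho_j(x^q).
$$
By Lemma~\ref{lm: mwu}, the average of $\rho_j(x^q)$ is at most
$0.008\gamma+0.032\theta$. Hence
$\bar X\le(16.3\,\theta+0.064\gamma)\bar M\le\gamma\bar M/10$.
\end{proof}

\begin{claim}\label{cl: bounded}
In a $Q$-bounded schedule, if $\eta\le\theta/12$, then every $\eta$-quiet window
satisfies~\eqref{eq: condition}.
\end{claim}

\begin{proof}
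By Lemma~\ref{lm: descent}, over the window
$\sum_i\osc y_i\le 6\eta M_*/\theta\le M_*/2$. Let $\hat y_i$ be the maximum of
$y_i$ in the window. By the definition of $w_j$, every state $x$ in the window
satisfies
$$
\sum_ju_j\hat w_j\le c^-\cdot u+2\sum_{i\in\CC}\hat y_i
\le K+2Y(x)+M_*\le 3M(x).
$$
Thus Claim~\ref{cl: peaks} applies.
\end{proof}

Under an arbitrary schedule a variable can fall many times in a round, and
Lemma~\ref{lm: mwu} is not available. A quieter window makes up for this.

\begin{claim}\label{cl: arbitrary}
In any schedule, if $\eta\le\theta\veps/2000$, then every $\eta$-quiet window
satisfies~\eqref{eq: condition}.
\end{claim}

\begin{proof}
Let $\Omega=\sum_i\osc y_i$, taken over the window. By Lemma~\ref{lm: descent}
and $\veps\le 4\gamma$, we have $\Omega\le 6\eta M_*/\theta\le 0.012\,\gamma M_*$.
Fix $x=x^q$ with $W<q\le 2W$.

Suppose that $z_j\ge\gamma/40$ throughout the window. By Claim~\ref{cl: moves},
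each activation of $j$ either ends at $\Lambda$ or raises $\ln x_j$ by at least
$(\gamma/40-3\theta)/(8k)\ge\gamma/(480k)$. The range of $\ln x_j$ has length
$8L$, and $W\ge 3840kL/\gamma$. So $x_j=\Lambda\ge u_j$, and $j$ does not
contribute to $X(x)$.

For every other agent $j$ there is a state $x^{(j)}$ in the window at which
$z_j<\gamma/40$, and hence $s_j(x^{(j)})\ge e^{-\gamma/40}w_j(x^{(j)})$. It follows
that
$$
\left(w_j(x)-s_j(x)\right)_+\le\frac{\gamma}{40}\,w_j(x)
+\left(w_j(x)-w_j(x^{(j)})\right)_++\left(s_j(x^{(j)})-s_j(x)\right)_+.
$$
Multiply by $u_j$ and sum. The first terms add up to at most $\gamma M(x)/20$. The
second terms add up to at most $\sum_{i\in\CC}\osc(y_i\min\{v_i,2\})$. As a
function of $y_i$, the expression $y_i\min\{v_i,2\}$ is $3$-Lipschitz. Since
$A_iu\le 1$ for packing rows, the third terms add up to at most
$\sum_{i\in\PP}\osc(\mu v_i^{k-1})$. Here $\osc(\mu v_i^{k-1})\le\osc y_i+\mu$,
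because $v^{k-1}$ grows more slowly than $v^k$ for $v\ge 1$, and it lies in
$[0,1]$ for $v\le 1$. Finally, $m\mu\le\theta\Lambda^{-2}\le\theta M(x)$. Altogether,
$$
X(x)\le\frac{\gamma M(x)}{20}+3\Omega+m\mu\le(0.05+0.036+0.002)\,\gamma M(x).
$$
Averaging over $q$ proves the claim.
\end{proof}

Our main result now follows.

\begin{theorem}\label{thm: mixed}
Consider a positive linear program with a feasible point in $[0,\Lambda]^n$, and
start the process at any point of $\RR_+^n$. The state is an $\veps$-approximate
solution at all times after the first $T$ rounds, where
$$
T=O\left(\frac{L^4}{\veps^3}+\frac{QL^4}{\veps^2}\right)
$$
if the schedule is $Q$-bounded, and
$$
T=O\left(\frac{L^4}{\veps^4}+\frac{QL^4}{\veps^2}\right)
$$
for every schedule. The implied constants are absolute.
\end{theorem}

\begin{proof}
For a $Q$-bounded schedule, take $\eta=\min\{\theta/12,\,1/(3Q)\}$ and use
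Claim~\ref{cl: bounded}. For an arbitrary schedule, take
$\eta=\min\{\theta\veps/2000,\,1/(3Q)\}$ and use Claim~\ref{cl: arbitrary}. In both
cases Lemma~\ref{lm: main} gives $D\le\veps K$ after $T$ rounds. This holds for
every choice of $u$, so Proposition~\ref{pr: potential} yields P1 and P2.
\end{proof}

In the second bound, $Q$ is just a parameter of the rule. Agents that know
nothing about each other's speeds can set $Q=1$.

\section{Additional Results}\label{sec: additional}

If there is no objective, the agents minimize the largest violation without
knowing its optimal value. No binary search is needed.

\begin{corollary}\label{cor: infeasible}
Let $c=0$ and $\lambda\ge 1$. Suppose that some $u\in[0,\Lambda]^n$ has
$v_i(u)\le\lambda$ for all $i$. Then, with $T$ as in Theorem~\ref{thm: mixed},
$\max_iv_i(x)\le\lambda e^{\veps}$ at all times after the first $T$ rounds.
\end{corollary}

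\begin{proof}
Divide the packing rows by $\lambda$, and multiply the covering rows by $\lambda$.
Then $u$ is feasible. All the supplies and demands are multiplied by
$\lambda^{-k}$, so the values $z_j$ and the process do not change. Apply
Theorem~\ref{thm: mixed} to the new program.
\end{proof}

In a pure program, the objective controls the peak demands, and we save a factor
of $1/\veps$.

\begin{theorem}\label{thm: pure}
For a pure packing or pure covering program and a $Q$-bounded schedule,
Theorem~\ref{thm: mixed} holds with $T=O(QL^4/\veps^2)$.
\end{theorem}

\begin{proof}
Take $\eta=1/(3Q)$. By Lemma~\ref{lm: main}, Claim~\ref{cl: peaks}, and
$M\ge K$, it suffices to show that $\hat w_j\le 8|c_j|$ in every window. For pure
packing, $w_j=|c_j|$.

For pure covering, $s_j=c_j$. Suppose that $z_j(x^q)>2$ for some $q>W$, and put
$H=\lceil 64kL\rceil\le W$. By Claim~\ref{cl: slow rise},
$z_j\ge 2-2HQ\kappa\ge 1.9$ throughout the $H$ rounds that end at $x^q$. In these
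rounds each activation of $j$ either ends at $\Lambda$ or raises $\ln x_j$ by
$1/(8k)$. So $x^q_j=\Lambda$ and $\rho_j(x^q)=0$. Thus $\rho_j(x^q)>0$ implies
$w_j(x^q)\le d_j(x^q)\le e^2c_j\le 8c_j$.
\end{proof}

We end by showing that the exponent in Theorem~\ref{thm: pure} cannot be improved
by rules of the same kind. Consider the programs
$\max\{\sum_jp_jx_j:\ \sum_jx_j\le 1,\ x\ge 0\}$ with one or two variables and
profits $p_j\in[1,e]$. Call a rule {\em regular} if an agent with profit $p$ that
reads the load $\ell$ multiplies its variable by $e^{F(p,\ell)}$, where
\begin{itemize}
\item[R1.] $F$ is non-decreasing in $p$ and non-increasing in $\ell$;
\item[R2.] $\ell e^{F(p,\ell)}$ is non-decreasing in $\ell$.
\end{itemize}
The result may be truncated to a fixed interval that contains $[1/8,2]$.
Condition R2 says that the rule does not overreact: if the agent is alone, a
higher load now does not lead to a lower load next. With exact readings our
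process is regular, because $F=g(\ln(p/\mu)-(k-1)\ln\ell)/k$ and $g$ is
non-decreasing and $1$-Lipschitz.

\begin{theorem}\label{thm: lower}
Let $\veps\le 1/100$. Suppose that on each of these programs, from every positive
state and under the synchronous schedule, a regular rule has load at most
$e^{\veps}$ and profit at least $e^{-\veps}$ times the optimum at all times after
the first $T$ rounds. Then $T=\Omega(1/\veps^2)$.
\end{theorem}

\begin{proof}
By R1 and R2, $F$ is continuous in $\ell$. Run a single agent with profit $p$ from
$\ell=1$. By R2 its trajectory is monotone. It eventually stays in
$I=[e^{-\veps},e^{\veps}]$, so it converges to a zero of $F(p,\cdot)$ in $I$. Let
$\ell(p)$ be the least such zero. By R1, $\ell(p)$ is non-decreasing in $p$.

Consider the profits $e^{10\veps t}$ for $t=0,1,\dots,\lfloor 1/(10\veps)\rfloor$.
There are at least $1/(20\veps)$ consecutive pairs. So some consecutive pair
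$p_1<p_2$ has $\ln(\ell_2/\ell_1)\le 40\veps^2$, where $\ell_i=\ell(p_i)$. By R1 and
R2, for $p\in\{p_1,p_2\}$ and $\ell\in[\ell_1,\ell_2]$,
$$
\ell_1=\ell_1e^{F(p_1,\ell_1)}\le\ell e^{F(p,\ell)}\le\ell_2e^{F(p_2,\ell_2)}=\ell_2.
$$
In particular, $|F(p,\ell)|\le 40\veps^2$.

Run two agents with these profits from $x_1=x_2=\ell_1/2$. As long as there is no
truncation, the next load is a convex combination of $\ell e^{F(p_1,\ell)}$ and
$\ell e^{F(p_2,\ell)}$, so it remains in $[\ell_1,\ell_2]$. By induction, during
the first $\lfloor 1/(60\veps^2)\rfloor$ rounds each variable stays within a factor
$e^{2/3}$ of its initial value. It therefore lies in $[1/4,1]$, and no truncation
occurs. At all these times the profit is
$$
p_2\left(\ell-(1-e^{-10\veps})x_1\right)
\le p_2\left(1+1.01\veps-\frac{9.5\veps}{4}\right)<e^{-\veps}p_2,
$$
whereas the optimum is $p_2$.
\end{proof}

\newpage
\appendix

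\section*{Appendix: Proofs}

\begin{proof}[Proof of Lemma~\ref{lm: descent}]
For each row $i$, the numbers $A_{ij}x_j/(A_ix)$ sum to $1$. The functions $t^k$
and $t^{-k}$ are convex, so Jensen's inequality gives
$$
y_i(x')-y_i(x)\le\sum_j x_j\,\frac{y_iA_{ij}}{A_ix}\left(e^{\pm k\delta_j}-1\right),
$$
with the plus sign for packing rows and the minus sign for covering rows. For the
objective we use $e^{\delta}-1\le(e^{k\delta}-1)/k$ and
$1-e^{\delta}\le-\delta\le(e^{-k\delta}-1)/k$. Adding everything up,
$$
\phi(x)-\phi(x')\ge\frac 1 k\sum_jx_j
\left[s_j\left(1-e^{k\delta_j}\right)+d_j\left(1-e^{-k\delta_j}\right)\right].
$$
Consider an agent with $\delta_j\ne 0$, and put $h=k|\delta_j|$. As $\delta_j$ has
the sign of $z_j$, its bracket equals
$$
\max\{s_j,d_j\}\left(1-e^{-h}\right)\left(1-e^{h-|z_j|}\right).
$$
By Claim~\ref{cl: moves}, $h\le\frac 1 4\min\{|z_j|,1\}$. Hence
$1-e^{-h}\ge\frac 7 8h$. Also, by concavity,
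$1-e^{h-|z_j|}\ge 1-e^{-3|z_j|/4}\ge\frac 3 4(1-e^{-|z_j|})$. Since
$\max\{s_j,d_j\}(1-e^{-|z_j|})=|s_j-d_j|$, the bracket is at least
$\frac 1 2h|s_j-d_j|$. This proves the first assertion.

For the second, follow the path $x_j(t)=x_je^{t\delta_j}$, $t\in[0,1]$. Along it,
$$
\left|\frac{dy_i}{dt}\right|\le k\sum_j\frac{y_i(x(t))\,A_{ij}\,x_j(t)}{A_ix(t)}\,|\delta_j|.
$$
All the $|\delta_j|$ are at most $1/(4k)$, so each fraction is at most
$e^{(k+2)/(4k)}\le 1.3$ times its value at $t=0$. Summing over the rows,
$$
\sum_i|y_i(x')-y_i(x)|\le 1.3\,k\sum_jx_j(s_j+d_j)|\delta_j|.
$$
An agent that moves has $|z_j|\ge\theta$, and so
$s_j+d_j\le 2|s_j-d_j|/(1-e^{-\theta})\le 2.01\,|s_j-d_j|/\theta$. By the first
assertion, the right-hand side is at most $6k(\phi(x)-\phi(x'))/\theta$. Now sum
over the steps.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm: mwu}]
Fix $j$. Consider a round $q$ with $\rho_j(x^q)>0$, and the last activation of $j$
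in that round. By Claim~\ref{cl: slow rise}, just before this activation
$$
z_j\ge z_j(x^q)-2Q\kappa\ge z_j(x^q)-\theta\ge 7\theta.
$$
The new value of the variable is $x^q_j<\Lambda$. By Claim~\ref{cl: moves} and
$z_j(x^q)\ge 8\theta$, the activation raises $\ln x_j$ by at least
$$
\frac{\min\{z_j(x^q)-4\theta,\,1\}}{8k}\ge\frac{\rho_j(x^q)}{16k}.
$$
Over the $W$ rounds, the decreases of $\ln x_j$ add up to at most $WQ\kappa/k$, and
its net increase is at most $8L$. So its increases add up to at most
$8L+WQ\kappa/k$. Hence $\sum_q\rho_j(x^q)\le 128\,kL+16\,WQ\kappa$.
\end{proof}

\end{document}
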